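\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\eps}{\varepsilon}

\title{Nearly quadratic directed treewidth forces\\ a constant congestion bramble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Masa\v{r}\'ik, Pilipczuk, Rz\k{a}\.zewski, and Sorge proved that directed treewidth
$\Oh(k^{48}\log^{13}k)$ forces a bramble of size $k$ and congestion $8$, and asked whether
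a nearly quadratic bound holds for some constant congestion.

We show that it does: directed treewidth $\Oh(k^2\log^{43}k)$ forces a bramble of size $k$
and congestion $6$. This is optimal up to the polylogarithmic factor. We also obtain the bound
$\Oh(k^3\log^{12}k)$ for congestion $3$ and the bound $\Oh(k^4\log^{13}k)$ for congestion $2$,
where the best previous bound was $\Oh(k^{96}\log^{23}k)$.
\end{abstract}

\section{Introduction}

An undirected graph of large treewidth has a large grid minor~\cite{RS86}, and the dependency
between the two parameters is polynomial~\cite{CC16}. For directed treewidth, introduced by
Johnson, Robertson, Seymour, and Thomas~\cite{JRST01}, the corresponding statement is the
Directed Grid Theorem of Kawarabayashi and Kreutzer~\cite{KK15}. Its quantitative side is much
less understood. Hatzel, Kreutzer, Milani, and Muzi~\cite{HKMM24} gave an elementary bound,
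and a recent preprint of Campos, Ibiapina, Lopes, Nogueira, and Sau~\cite{CILNS26} announces
a polynomial one, of degree $20\,031\,568$.

For routing with congestion, a weaker object can take the place of a grid. A \emph{bramble}
in a directed graph is a family of strongly connected subgraphs, any two of which share a vertex
or are joined by an arc in each direction. Its \emph{size} is the number of its elements, and its
\emph{congestion} is the largest number of elements that contain one vertex. Let $f_c(k)$ be the
least $t$ such that every directed graph of directed treewidth at least $t$ has a bramble of size
$k$ and congestion at most $c$. Planar grids show that one has to allow $c\ge2$.
The first polynomial bound is due to Masa\v{r}\'ik, Pilipczuk, Rz\k{a}\.zewski, and Sorge.

\begin{theorem}[\cite{MPRS22}]
$f_8(k)=\Oh(k^{48}\log^{13}k)$.
\end{theorem}

They asked whether the congestion can be lowered to $2$, and whether
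$f_c(k)=\widetilde{\Oh}(k^2)$ for some constant $c$, where $\widetilde{\Oh}$ hides
polylogarithmic factors. Campos, Lopes, Nogueira, and Sau~\cite{CLNS26} answered the first
question by proving $f_2(k)=\Oh(k^{96}\log^{23}k)$. They also showed
$f_4(k)=\Oh(k^{72}\log^{21}k)$ and $f_6(k)=\Oh(k^{66}\log^{18}k)$. As far as we know, $48$ has
remained the best exponent for any constant congestion.

The exponent cannot be less than $2$ (cf.\ Grohe and Marx~\cite{GM09}). Indeed, replace every
edge of an $n$-vertex cubic expander by two opposite arcs. The result has directed treewidth
$\Omega(n)$, while counting pairs of elements at vertices and edges shows that a bramble of size
$k$ and congestion $c$ satisfies $\binom k2\le 2c^2n$. In undirected graphs this lower bound is
tight up to polylogarithmic factors, by a result of Hatzel, Komosa, Pilipczuk, and
Sorge~\cite{HKPS22}.

In this paper we answer the second question, and we improve all the upper bounds on $f_c$ listed
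above.

\begin{theorem}\label{thm:main}
For $k\ge2$ we have
\begin{enumerate}[(i)]
\item $f_6(k)=\Oh(k^2\log^{43}k)$,
\item $f_3(k)=\Oh(k^3\log^{12}k)$,
\item $f_2(k)=\Oh(k^4\log^{13}k)$.
\end{enumerate}
In each case the bramble can be chosen so that every two elements share a vertex.
\end{theorem}

Thus $f_c(k)=k^{2+o(1)}$ for every fixed $c\ge6$. The strongest statement one could hope for is
$f_2(k)=\widetilde{\Oh}(k^2)$, and we do not prove it. For congestion $2$ the exponent is now
between $2$ and $4$, and for congestion $3$, $4$, and $5$ it is between $2$ and $3$. We have not
tried to optimize the powers of the logarithm.

The proof starts from a well-linked set of size $N$ and polylogarithmically many linkages along
which a random walk on this set mixes. Let $D$ be the typical number of paths of these linkages
that one path meets. Ignoring logarithms, we then have two resources. First, $N/D$ terminals can
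be joined in any prescribed pattern by disjoint strongly connected subgraphs. Second, two of the
linkages have an intersection graph of average degree $D$. Separately, these give brambles of
size $\sqrt{N/D}$ and $D$, which is part~(ii). For part~(i) we use both at once. We compress the
two linkages into $N/D$ walks while keeping the degree $D$, so that $N$ pairs of walks intersect.
Then we split the walks randomly into $\sqrt N$ groups and connect each group through the terminals.

Several ingredients come from earlier work. The alternative between dense and sparse
intersection graphs, with the Kostochka--Thomason theorem on the dense side, is due to Reed and
Wood~\cite{RW12} and was carried over to directed graphs in~\cite{MPRS22}. Threading a linkage,
untangling it, and forming closed walks (``bowties'') from two threads are ideas
of~\cite{MMPRS22,MPRS22}. Passing from closed walks of congestion $2$ to disjoint ones is an idea
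of~\cite{CLNS26}. The linkages come from the cut-matching game of Khandekar, Rao, and
Vazirani~\cite{KRV09} in the directed form of Louis~\cite{Louis10}, which Chekuri, Ene, and
Pilipczuk~\cite{CEP18} also applied to well-linked sets. We route through random intermediate
vertices as Valiant~\cite{Valiant82} did, and select disjoint routes by a counting argument in the
style of Wanless and Wood~\cite{WW22}. The main new steps are Lemma~\ref{lem:coarse}, which
produces long walks or bowties that \emph{retain the density} of the intersection graph, and the
simultaneous use of the dense and the sparse side in Lemma~\ref{lem:mixed}.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and states the known results that we use.
Section~\ref{sec:tools} describes three situations that yield a bramble and develops the tools
for reaching them. Section~\ref{sec:main} proves Theorem~\ref{thm:main}.

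\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. Logarithms are binary, and the constants hidden in $\Oh$ and
$\Omega$ are absolute.

\paragraph{Basics.}
Throughout, $G$ is a directed graph, and all other graphs are simple and undirected. Walks and
paths in $G$ are directed and have at least one vertex. Families are indexed, so two members may
coincide. (A bramble of congestion $c$ repeats an element at most $c$ times, so insisting on
distinct elements changes only the constants in Theorem~\ref{thm:main}.) The \emph{congestion}
of a family $\Ss$ of walks or subgraphs is the largest number of members containing one vertex.
The \emph{intersection graph} $\Int(\Ss)$ has vertex set $\Ss$, and two members are adjacent if
they share a vertex. All brambles that we construct have pairwise intersecting elements.

\paragraph{Linkages, well-linked sets, minors.}
For $|A|=|B|$, a \emph{linkage} from $A$ to $B$ is a set of $|A|$ vertex-disjoint paths, each
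starting in $A$ and ending in $B$. We call $X\subseteq V(G)$ \emph{well-linked} if $G$ has a
linkage from $A$ to $B$ for all $A,B\subseteq X$ of equal size. Subsets of well-linked sets are
well-linked. The following lemma is all that we need to know about directed treewidth.

\begin{lemma}[Reed~\cite{Reed99}]\label{lem:reed}
There is a constant $c_{\mathsf R}$ such that every directed graph of directed treewidth at
least $c_{\mathsf R}N$ has a well-linked set of size $N$.
\end{lemma}

\begin{theorem}[Kostochka~\cite{Kos84}, Thomason~\cite{Tho84}]\label{thm:KT}
There is a constant $c_{\mathsf{KT}}$ such that, for $a\ge2$, every graph of average degree at
least $c_{\mathsf{KT}}\,a\sqrt{\log a}$ has a $K_a$ minor.
\end{theorem}

From now on $k\ge2$ is the size of the desired bramble, and
$\kappa=\lceil c_{\mathsf{KT}}\,k\sqrt{\log k}\,\rceil$.

\begin{definition}
An \emph{$(n,D,\eps)$-graph} is a graph with at most $n$ vertices, maximum degree at most $D$,
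and at least $\eps nD$ edges. Here $D$ is a positive integer and $n,\eps$ are positive reals.
\end{definition}

The next lemma goes back to Pyber~\cite{Pyber85}. We include a proof of the form that we need.

\begin{lemma}\label{lem:pyber}
Every graph with at most $n$ vertices and average degree at least $d>0$ contains, for some $n'$
and some $D\ge d/(4\log n)$, an $(n',D,1/4)$-graph with exactly $n'$ vertices.
\end{lemma}
\begin{proof}
Pass to a bipartite subgraph of minimum degree at least $s=\lceil d/4\rceil$, with sides
$A_0,B_0$ such that $|B_0|\le|A_0|$. For $i=1,\dots,s$, let $A_i$ be an inclusion-minimal nonempty
subset of $A_{i-1}$ whose neighborhood $B_i$ in the current graph has size at most $|A_i|$.
Every vertex of $A_i$ still has a neighbor. By minimality, $|B_i|=|A_i|$ and Hall's condition
holds, so there is a perfect matching between $A_i$ and $B_i$. Delete its edges and continue.
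The sets $A_i\cup B_i$ are nested, and the sizes $|A_i|$ lie in at most $\log n$ dyadic ranges.
Hence some $D\ge s/\log n$ consecutive matchings have sizes within a factor of $2$. Their union
is the desired graph.
\end{proof}

\section{Tools}\label{sec:tools}

In Section~\ref{sec:extract} we describe a dense, a sparse, and a mixed situation, each of which
yields a bramble. Section~\ref{sec:knit} provides the structure needed on the sparse side, and
Section~\ref{sec:thread} the structure needed on the dense side.

\subsection{Extracting a bramble}\label{sec:extract}

\begin{lemma}[Dense scenario, cf.\ {\cite[Lemma 3.1]{MPRS22}}]\label{lem:dense}
Let $\Ss$ be a family of strongly connected subgraphs of $G$ of congestion at most $c$. If
$\Int(\Ss)$ has a subgraph of average degree at least $\kappa$, then $G$ has a bramble of size $k$
and congestion at most $c$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:KT}, $\Int(\Ss)$ has a $K_k$ minor. The union of the members of a branch set
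is strongly connected. These $k$ unions intersect pairwise and have congestion at most $c$.
\end{proof}

\begin{definition}[Knitted set]
A set $Y\subseteq V(G)$ is \emph{knitted} if for all pairwise disjoint nonempty sets
$Y_1,\dots,Y_q\subseteq Y$ there are pairwise vertex-disjoint strongly connected subgraphs
$G_1,\dots,G_q$ of $G$ with $Y_i\subseteq V(G_i)$.
\end{definition}

\begin{lemma}[Sparse scenario]\label{lem:sparse}
If $G$ has a knitted set of size at least $k^2$, then it has a bramble of size $k$ and congestion
at most $2$.
\end{lemma}
\begin{proof}
Arrange $k^2$ vertices of the set in a $k\times k$ array. Apply the definition once to the rows,
obtaining $G_1,\dots,G_k$, and once to the columns, obtaining $G'_1,\dots,G'_k$. Every $G_i$ meets
every $G'_j$, so the subgraphs $G_i\cup G'_i$ form the desired bramble.
\end{proof}

Given $X\subseteq V(G)$, a \emph{strand} is a walk whose first vertex, the \emph{entry}, lies in
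$X$, together with a specified out-neighbor in $X$ of its last vertex, the \emph{exit}. Congestion
and intersections of strands refer to the walks alone.

\begin{lemma}[Mixed scenario]\label{lem:mixed}
Let $X$ be well-linked and let $Y\subseteq X$ be knitted. Let $\Ss$ be a family of at most $|Y|/2$
strands of congestion at most $c$, with pairwise distinct entries and pairwise distinct exits.
Suppose that for some integer $d\ge5\kappa$ the graph $\Int(\Ss)$ has a subgraph of maximum degree
at most $d$ with at least $5\kappa d$ edges. Then $G$ has a bramble of size $k$ and congestion at
most $c+3$.
\end{lemma}
\begin{proof}
Put $q=5\kappa$ and keep exactly $qd$ edges of the subgraph. Color the strands independently and
uniformly with $q$ colors. The ends of a given edge get different colors with probability at least
$1/2$. Conditioned on this, the expected number of edges with the same pair of colors is at most
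\[
1+2d\cdot\frac1q+qd\cdot\frac{2}{q^2}\le\frac{5d}{q}.
\]
Let each bichromatic edge contribute the reciprocal of this number of edges. The contributions sum
to the number of pairs of distinct colors that appear on an edge, and by Jensen's inequality the
expected sum is at least $qd\cdot\frac12\cdot\frac q{5d}=q^2/10$. Fix a coloring with at least
$q^2/10$ such pairs.

Choose disjoint sets $Y^+,Y^-\subseteq Y$ of size $|\Ss|$. Take a linkage from the exits to $Y^+$
and a linkage from $Y^-$ to the entries. They extend each strand to a walk from $Y^-$ to $Y^+$.
For each color $a$ in use, let $Y_a$ be the set of ends of the extended strands of color $a$.
These sets are disjoint, so there are disjoint strongly connected subgraphs $G_a$ containing them.
The union of $G_a$ with the extended strands of color $a$ is strongly connected. These unions have
congestion at most $c+3$, since the two linkages and the family $(G_a)$ each add at most $1$.
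Their intersection graph has average degree at least $q/5=\kappa$, so Lemma~\ref{lem:dense} applies.
\end{proof}

\subsection{Mixing rounds and knitted sets}\label{sec:knit}

Let $X$ be a well-linked set of even size $N\ge2$. A \emph{round} consists of a set
$U\subseteq X$ of size $N/2$, a linkage from $U$ to $X\setminus U$, and a linkage from
$X\setminus U$ to $U$. Given rounds numbered $1,\dots,r$, let $\pi_i(x)$ be the last vertex of the
path of round $i$ that starts in $x$. Thus $\pi_i$ is a permutation of $X$ without fixed points.
The \emph{piece} $P_{i,x}$ is this path with its last vertex removed. Let $I$ be the intersection
graph of all $rN$ pieces.

An \emph{itinerary} is a sequence $(x_0,\dots,x_r)$ in $X$ with
$x_i\in\{x_{i-1},\pi_i(x_{i-1})\}$ for $i\in[r]$. Its \emph{pieces} are $P_{i,x_{i-1}}$ for all
$i\in[r]$. An itinerary describes a walk in $G$ from $x_0$ to $x_r$, all of whose vertices, except
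possibly $x_r$, lie in its pieces. Let $\mu$ be the uniform distribution on itineraries. Under
$\mu$ each $x_i$ is uniform on $X$, so any fixed piece belongs to the itinerary with probability
$1/N$. The rounds are \emph{mixing} if $\mu(x_r=y\mid x_0=x)\ge 1/(2N)$ for all $x,y\in X$.

\begin{lemma}[Cut-matching game~\cite{KRV09,Louis10}]\label{lem:mix}
There is a mixing sequence of $r=\Oh(\log^2N)$ rounds.
\end{lemma}
\begin{proof}
We recall the argument. Having chosen $i$ rounds, define $p_x\in\mathbb R^X$ by
$p_x(y)=\mu(x_i=x\mid x_0=y)-1/N$, and let $\Phi=\sum_x\|p_x\|^2$. Then $\sum_xp_x=0$, and
initially $\Phi<N$. A further round with permutation $\pi$ replaces $p_{\pi(x)}$ by
$(p_x+p_{\pi(x)})/2$, and so decreases $\Phi$ by $\frac14\sum_x\|p_x-p_{\pi(x)}\|^2$.

Choose $\xi\in\{-1,1\}^X$ uniformly and put $u_x=\langle\xi,p_x\rangle$. The sum $\sum_xu_x^2$ has
mean $\Phi$ and second moment at most $3\Phi^2$. By the Paley--Zygmund inequality it is at least
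$\Phi/2$ with probability at least $1/12$. Let $a=2\ln(24N^2)$. By Hoeffding's inequality, with
probability more than $11/12$ we have $(u_x-u_y)^2\le a\|p_x-p_y\|^2$ for all $x,y$. Fix $\xi$
with both properties.

Let $U$ consist of $N/2$ vertices with the smallest values $u_x$, and let $\theta$ be a median of
these $N$ values. Well-linkedness gives a round with this set $U$. Since its permutation $\pi$
exchanges $U$ and $X\setminus U$, and $\sum_xu_x=0$, we get
\[
\sum_x(u_x-u_{\pi(x)})^2\ \ge\ 2\sum_x(u_x-\theta)^2\ \ge\ 2\sum_xu_x^2\ \ge\ \Phi .
\]
So $\Phi$ decreases by at least $\Phi/(4a)$. After $\Oh(\log^2N)$ rounds we have
$\Phi\le1/(4N^2)$, and the rounds are mixing.
\end{proof}

\begin{definition}[Crowded]
A positive integer $D$ is \emph{crowded} if $I$ has a subgraph of maximum degree at most $D$ with
more than $DN/64$ edges.
\end{definition}

\begin{lemma}[Construction of knitted sets]\label{lem:knit}
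If the rounds are mixing and $D$ is not crowded, then $X$ has a knitted subset of size at least
$N/(2^{14}rD)$.
\end{lemma}
\begin{proof}
Take an edge-maximal spanning subgraph of $I$ of maximum degree at most $D$, and let $\Kk$ be the
set of its vertices of degree exactly $D$. Then $|\Kk|\le N/32$, and by maximality $I-\Kk$ has
maximum degree less than $D$. An itinerary is \emph{clean} if it has no piece in $\Kk$. Two
itineraries \emph{meet} if a piece of one shares a vertex with a piece of the other. A
$\mu$-random itinerary is unclean with probability at most $1/32$. Two independent ones are both
clean and meet with probability at most $rN\cdot D/N^2$.

Let $\mu_x^+$ and $\mu_x^-$ be $\mu$ conditioned on $x_0=x$ and on $x_r=x$, respectively. Each
of them averages to $\mu$ over $x\in X$. Call $x$ \emph{fine} if both give probability at most
$1/8$ to unclean itineraries. By Markov's inequality at least $N/2$ vertices are fine. Let
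$q(x,y)$ be the sum, over the four choices of signs, of the probability that independent
itineraries drawn from $\mu_x^\pm$ and $\mu_y^\pm$ are both clean and meet. Then
$\sum_{x,y}q(x,y)\le4rDN$.

Sample each fine vertex independently with probability $p=2^{-12}/(rD)$. Discard a sampled vertex
$x$ if the sum of $q(x,y)$ over the other sampled vertices $y$ exceeds $2^{-8}$. The expected
number of discarded vertices is at most $2^8p^2\cdot4rDN=pN/4$. Hence there is a set $Y$ of at
least $pN/4=N/(2^{14}rD)$ fine vertices with
\begin{equation}\label{eq:Y}
\sum_{y\in Y\setminus\{x\}}q(x,y)\le2^{-8}\qquad\text{for all }x\in Y.
\end{equation}

We show that $Y$ is knitted. Given $Y_1,\dots,Y_q$, order each set cyclically, and create a
\emph{demand} $(s,t)$ for each of its vertices $s$, where $t$ is the successor of $s$. A random
\emph{route} for $(s,t)$ is a pair of itineraries: choose $z\in X$ uniformly, then choose uniformly
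an itinerary from $s$ to $z$ and one from $z$ to $t$. Since the rounds are mixing, the laws of the
two halves are pointwise at most $2\mu_s^+$ and $2\mu_t^-$. So both halves are clean with
probability at least $1/2$, and we condition on this event. The two laws are now supported on clean
itineraries and are at most $4\mu_s^+$ and $4\mu_t^-$. Choose the routes of different demands
independently.

Two demands $a=(s,t)$ and $b=(s',t')$ \emph{collide} if they come from different sets $Y_i$ and
a half of one route meets a half of the other. For demands from different sets this has probability
\[
q_{ab}\le16\big(q(s,s')+q(s,t')+q(t,s')+q(t,t')\big),
\]
and otherwise $q_{ab}=0$. By~\eqref{eq:Y} we have $\sum_bq_{ab}\le1/4$ for every $a$. For a set $S$
of demands, let $\zeta(S)$ be the probability that no two of them collide. We claim that
$\zeta(S)\ge\frac12\zeta(S\setminus\{a\})$ for $a\in S$. Indeed, by independence and induction on
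$|S|$,
\[
\zeta(S)\ \ge\ \zeta(S\setminus\{a\})-\sum_{b\in S\setminus\{a\}}q_{ab}\,\zeta(S\setminus\{a,b\})
\ \ge\ \Big(1-2\cdot\frac14\Big)\zeta(S\setminus\{a\}).
\]
So some choice of routes has no collision. The routes of $Y_i$ together describe a closed walk
through $Y_i$. This walk is covered by their pieces, because the last vertex of each itinerary lies
in the first piece of the next one. Hence these closed walks are pairwise disjoint.
\end{proof}

\subsection{Threadings and closed walks}\label{sec:thread}

We now turn to the dense side. Our aim is to replace many short paths by fewer long walks, or by
closed walks, without losing the density of the intersection graph.

\begin{definition}[Threading]
A \emph{threading} is a family $\Tt$ of walks, called \emph{pieces}, with a permutation $\sigma$
of $\Tt$ such that for each $P\in\Tt$ there is an arc from the last vertex of $P$ to the first
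vertex of $\sigma P$. The pieces $P$ and $\sigma P$ are \emph{consecutive}. Each cycle of $\sigma$
spells a closed walk, called a \emph{loop}.

A family of closed walks is \emph{separated} in $\Tt$ if each member $Z$ can be assigned a set of
pieces, its \emph{support}, such that the support covers $V(Z)$, the walk $Z$ contains the first
vertex of some piece of its support, and pieces from different supports are neither equal nor
consecutive.
\end{definition}

The congestion of a separated family is at most that of $\Tt$. The pieces of one round form a
threading of congestion at most $2$, with $\sigma P_{i,x}=P_{i,\pi_i(x)}$.

Let $\ell$ be a power of two. We partition $\Tt$ into \emph{$\ell$-blocks} as follows. A loop with
at most $\ell$ pieces is one block, starting at an arbitrary piece. A longer loop is cut into runs
of consecutive pieces, each having between $\ell/2$ and $\ell$ pieces. We write $|U|$ for the number
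of pieces of a block $U$, and we also regard $U$ as a walk.

Let $F$ be a subgraph of $\Int(\Tt)$. Orient its edges arbitrarily, and identify $F$ with the
resulting set of ordered pairs. Consider the permutation $\tau(P,Q)=(\sigma P,\sigma^{-1}Q)$ of
$\Tt\times\Tt$. The \emph{gap} of $e\in F$ is the least $g\ge1$ with $\tau^g(e)\in F$. The following
observation is immediate from this definition.
\begin{equation}\label{eq:gap}
\text{The pairs $\tau^a(e)$, where $e\in F$ has gap at least $\ell$ and $0\le a<\ell$, are pairwise
distinct.}
\end{equation}
So edges of large gap cannot accumulate between two blocks. Edges of small gap, on the other hand,
will give short closed walks.

\begin{lemma}[Passing to blocks]\label{lem:blocks}
Suppose that $|\Tt|\le n$ and that $F$ has maximum degree at most $D$. Let $\ell\le n$ be a power
of two, and let $F'\subseteq F$ be a set of at least $18n$ edges, each of gap at least $\ell$. Then
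there is a graph $H$ on at most $27n/\ell$ of the $\ell$-blocks, with maximum degree at most $D$ and
at least $|F'|/(50\ell)$ edges, such that any two blocks adjacent in $H$ are joined by an edge of
$F'$.
\end{lemma}
\begin{proof}
At most $3|U|$ pieces can be reached from a block $U$ by fewer than $\ell$ applications of
$\sigma$, and the same holds for $\sigma^{-1}$. By~\eqref{eq:gap}, at most $9|U||V|/\ell$ edges of
$F'$ lead from a block $U$ to a block $V$. In particular, at most $9n\le|F'|/2$ edges of $F'$ lie
inside blocks. For $U\ne V$, let $w(U,V)\le18|U||V|/\ell$ be the number of edges of $F'$ between
$U$ and $V$, in either direction.

Independently, select each block $U$ with probability $|U|/\ell$, and mark each pair $UV$ with
probability $\ell\, w(U,V)/(18|U||V|)$. A pair is \emph{present} if it is marked and both its
blocks are selected. This has probability $w(U,V)/(18\ell)$. Condition on $UV$ being present. The
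expected number of other present pairs containing $U$ is at most
$\sum_{V'}w(U,V')/(18|U|)\le D/18$, and likewise for $V$. The expected number of selected blocks is
at most $n/\ell+2\le3n/\ell$. So, with conditional probability at least $7/9$, each of $U,V$ lies
in at most $D$ present pairs and at most $27n/\ell$ blocks are selected. The present pairs for
which this happens are the edges of $H$. Their expected number is at least
$\frac79\cdot\frac{|F'|}{36\ell}\ge\frac{|F'|}{50\ell}$.
\end{proof}

\begin{lemma}[Coarsening lemma]\label{lem:coarse}
There is a constant $C_1$ with the following property. Let $\Tt$ be a threading with at most
$n$ pieces, $n\ge2$, such that $\Int(\Tt)$ contains an $(n,D,\eps)$-graph $F$ with
$\eps D\ge C_1\log n$. Let $L\le n$ be a power of two. Then one of the following holds.
\begin{enumerate}[(a)]
\item The intersection graph of the $L$-blocks contains a $(27n/L,\,D,\,\Omega(\eps))$-graph.
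\item For some power of two $\ell<L$, there is a separated family of closed walks whose
intersection graph contains a $(27n/\ell,\,2D,\,\Omega(\eps^3/\log^3n))$-graph.
\end{enumerate}
If $L\ge4n/(\eps D)$, then (b) holds.
\end{lemma}
\begin{proof}
If at least half of the edges of $F$ have gap at least $L$, then Lemma~\ref{lem:blocks} gives~(a).
By~\eqref{eq:gap} there are at most $n^2/L$ such edges, so this does not happen when
$L\ge4n/(\eps D)$.

Otherwise, for some power of two $\ell<L$, at least $|F|/(2\log n)$ edges have their gap in
$[\ell,2\ell)$. Applied to these edges, Lemma~\ref{lem:blocks} gives an $(m,D,\eta)$-graph $H$ on
$\ell$-blocks, where $m=27n/\ell$ and $\eta=\eps/(2700\log n)$. We choose $C_1$ so that
$\eta D\ge500$. We identify each edge of $H$ with one edge $e=(P,Q)$ of $F$ that joins its two
blocks and has gap in $[\ell,2\ell)$. The blocks containing $P$ and $Q$ are the \emph{tail} and the
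\emph{head} of $e$.

\medskip\noindent\emph{Bowties.}
For every edge $e$ of $F$, fix a vertex $v_e$ common to its two pieces, and one occurrence of $v_e$
on each of them. Let $e=(P,Q)$ be an edge of $H$, let $g$ be its gap, and let
$e^*=(\sigma^gP,\sigma^{-g}Q)\in F$. Define a closed walk $Z(e)$ as follows. Start at $v_e$ on $P$
and follow $P,\sigma P,\dots,\sigma^gP$ up to $v_{e^*}$ on the last of these pieces. Then continue
from $v_{e^*}$ on $\sigma^{-g}Q$ along $\sigma^{-g}Q,\dots,\sigma^{-1}Q,Q$ up to $v_e$ on $Q$. The
pieces just listed form the support of $Z(e)$, and $Z(e)$ contains the first vertex of $\sigma P$.
Since $g\ge\ell$,
\begin{equation}\label{eq:cover}
\text{$Z(e)$ contains the tail of $e$ from $v_e$ onwards, and the head of $e$ up to $v_e$.}
\end{equation}
Since $g<2\ell$, every piece of the support lies in a block at distance at most $4$, along its
loop, from the tail or the head of $e$.

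Two blocks are \emph{near} if they lie on the same loop at cyclic distance at most $9$. Each block
is near at most $19$ blocks, itself included. Two distinct edges of $H$ \emph{clash} if a block of
one is near a block of the other. An edge clashes with at most $38D$ edges, and the walks $Z(e)$ of
pairwise non-clashing edges form a separated family.

\medskip\noindent\emph{Selection.}
Pick each edge of $H$ independently with probability $p=1/(152D)$, and \emph{keep} a picked edge if
it clashes with no picked edge. Two given distinct non-clashing edges are both kept with
probability at least $p^2(1-76Dp)=p^2/2$.

For each block, order the edges $e$ having it as their tail by the position of $v_e$ in the block,
breaking ties arbitrarily. Do the same for the edges having it as their head. Let
$s=\lfloor\eta D/4\rfloor\ge125$. An edge $f$ of $H$ with tail $U$ and head $V$ is \emph{good} if
$U$ and $V$ are not near, at least $s$ edges with tail $U$ precede $f$, and at least $s$ edges with
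head $V$ follow $f$. At most $9m+2sm$ edges are not good, so at least $\eta mD/4$ are good.

Fix a good edge $f$, with $s$ edges $e=UV'$ preceding it and $s$ edges $e'=U'V$ following it. Such
edges $e,e'$ are distinct, and they clash only if $U'$ is near $U$, or $V'$ is near $V$, or $U'$ is
near $V'$. As $H$ is simple, each of these conditions holds for at most $19s$ pairs. So at least
$s^2-57s\ge s^2/2$ pairs $(e,e')$ do not clash. The events that both $e$ and $e'$ are kept are
disjoint for different pairs, because edges sharing a block clash. Hence one of them occurs with
probability at least $s^2p^2/4=\Omega(\eta^2)$. In that case, by~\eqref{eq:cover}, the vertex $v_f$
lies on both $Z(e)$ and $Z(e')$, and we say that $f$ \emph{joins} $e$ and $e'$.

Fix an outcome in which $\Omega(\eta^3mD)$ edges $f$ join two kept edges. The kept edges form a
matching in $H$, so there are at most $m$ of them. Each is joined to at most $2D$ others, and each
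pair is joined by at most two edges $f$. The walks $Z(e)$ of the kept edges therefore satisfy~(b).
\end{proof}

\begin{lemma}[Dense threadings]\label{lem:densethread}
There is a constant $C_2$ with the following property. Let $\Tt$ be a threading with at most $n$
pieces, $n\ge2$, such that $\Int(\Tt)$ has a subgraph of average degree at least
$C_2k\log^{9/2}n$. Then there is a separated family of closed walks whose intersection graph has a
subgraph of average degree at least $\kappa$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:pyber} gives an $(n',D,1/4)$-graph on exactly $n'$ pieces, with
$D\ge\frac14C_2k\log^{7/2}n$. Call these pieces active. Discard the loops without an active piece,
and append every other inactive piece to the last active piece before it. This gives a threading
with $n'$ pieces, and a family separated in it is also separated in $\Tt$. Apply
Lemma~\ref{lem:coarse} to the new threading, with $L$ the least power of two that is at least
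$16n'/D$. For large $C_2$ the hypotheses hold, and outcome~(b) gives average degree
$\Omega(D/\log^3n)=\Omega(C_2k\sqrt{\log n})$. As $k\le n$, this is at least $\kappa$ for large
$C_2$.
\end{proof}

Outcome~(b) of Lemma~\ref{lem:coarse} may contain too many closed walks for the mixed scenario.
Intersecting closed walks can be merged, and the next lemma shows how to do so without losing
density.

\begin{lemma}[Merging lemma]\label{lem:merge}
Let $H$ be an $(m,d,\gamma)$-graph with $\gamma d\ge8$, and let $2d\le M\le m$. Then $H$ has a
minor with at most $M$ vertices, maximum degree at most $d$, and $\Omega(\gamma^2Md/\log d)$ edges.
\end{lemma}
\begin{proof}
Put $\delta=\gamma d/4\ge2$ and $h=\lceil8m/M\rceil$, so that $M/9\le m/h\le M/8$. We remove vertex
sets from $H$ one at a time, as long as at most $\gamma m/2$ vertices have been removed.

At each step at least $\gamma md/2=2\delta m$ edges remain, so the remaining graph has a subgraph
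$H'$ of minimum degree at least $2\delta$. Write $N[C]$ for the closed neighborhood of a set $C$ in
$H'$. Start with a single vertex as $C$. While $|N[C]|<\delta h$ and some vertex of $N[C]$ has at
least $\delta$ neighbors in $H'$ outside $N[C]$, add that vertex to $C$. The set $C$ stays connected
and satisfies $|N[C]|\ge\delta|C|$, so $|C|\le h$ throughout. If we stop with $|N[C]|\ge\delta h$,
we call $C$ a \emph{broom} and remove $C$. Otherwise $N[C]$ has fewer than $\delta h$ vertices and
induces a graph of minimum degree at least $\delta$. We then call $N[C]$ a \emph{core} and remove
it. In the end, either the cores or the brooms cover at least $\gamma m/4$ vertices.

Suppose that the cores do. Then there are at least $m/(dh)$ of them. By Theorem~\ref{thm:KT}, each
contains a $K_a$ minor for some $a=\Omega(\delta/\sqrt{\log d})$ with $2\le a\le d$. The disjoint
union of $\lceil m/(dh)\rceil$ of these cliques has at most $m/h+d\le M$ vertices and
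$\Omega(\gamma^2Md/\log d)$ edges, as required.

Now suppose that the brooms do. Take $b=\lceil\gamma m/(4h)\rceil$ brooms, and for each such broom
$C$ a set $N_C\subseteq N[C]\setminus C$ of size $\lceil\delta h/2\rceil$. Make each vertex of $H$ a
\emph{seed} independently with probability $1/(2h)$. The branch sets of our minor are the single
seeds and the chosen brooms that contain no seed. For $v\in N_C$, call the pair $Cv$
\emph{present} if $v$ is a seed and $C$ contains no seed. This has probability at least $1/(4h)$.
Conditioned on it, the expected number of other seeds in $N_C$ is at most $\delta/2\le d/8$, and the
expected number of other seeds in $H$ is at most $m/(2h)$. So, with conditional probability at
least $1/2$, the broom $C$ lies in at most $d$ present pairs and there are at most $2m/h+1$ seeds.
The present pairs for which this happens are the edges of the minor. Their expected number is at
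least $b\delta/16=\Omega(\gamma^2Md)$. Fix an outcome that attains this bound. The minor has at most
$b+2m/h+1\le3M/8+2\le M$ vertices. Brooms have degree at most $d$ by construction, and seeds have
degree at most $d$ because they do in $H$.
\end{proof}

For congestion $2$ we need one more operation, a variant of \cite[Lemma~3.6]{MPRS22}.

\begin{lemma}[Untangling lemma]\label{lem:untangle}
Let $\Tt$ be a threading with $n$ pieces, all of which are paths. Then the pieces can be partitioned
into at most $3n$ subpaths in total that form a threading in which any two distinct intersecting
pieces of the same loop are consecutive.
\end{lemma}
\begin{proof}
We show by induction on $L$ that a loop with $L$ pieces can be handled with at most
$\max\{L,3L-6\}$ subpaths. Suppose that two distinct non-consecutive pieces $P,Q$ of the loop share
a vertex $v$; otherwise there is nothing to do. Write the loop as
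$P,A_1,\dots,A_{a-1},Q,B_1,\dots,B_{b-1}$, where $a,b\ge2$ and $a+b=L$. Cut $P$ into $P',P''$ and
$Q$ into $Q',Q''$ so that $P'$ and $Q'$ end in $v$. After omitting empty parts, both
$P'',A_1,\dots,A_{a-1},Q'$ and $Q'',B_1,\dots,B_{b-1},P'$ are loops. They have at most $a+1<L$ and
$b+1<L$ pieces, respectively. By induction they yield at most $(3a-3)+(3b-3)=3L-6$ subpaths.
\end{proof}

\section{Main proof}\label{sec:main}

We now prove Theorem~\ref{thm:main}. We first show that a sufficiently large crowded value gives a
bramble of congestion $3$ or $2$. Together with the sparse scenario this proves (ii) and (iii). For
(i) we work at a value where crowdedness stops, so that both sides are available.

\paragraph{Setup.}
Since $f_c$ is nondecreasing, we may assume that $k$ exceeds a suitable absolute constant, and we do
so in all estimates below. Let $(\alpha,\beta)$ be $(2,43)$, $(3,12)$, or $(4,13)$ for parts (i),
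(ii), and (iii), respectively. Put
\[
N=2\big\lceil k^\alpha(5\log k)^\beta\big\rceil\qquad\text{and}\qquad\lambda=\log N .
\]
Then $\log k\le\lambda\le5\log k$, so $N\ge k^\alpha\lambda^\beta$ and $\kappa=\Oh(k\lambda^{1/2})$.
Let $G$ have directed treewidth at least $c_{\mathsf R}N$. By Lemmas~\ref{lem:reed}
and~\ref{lem:mix}, there is a well-linked set $X$ of size $N$ with a mixing sequence of
$r=\Oh(\lambda^2)$ rounds. We use the notation of Section~\ref{sec:knit} for these rounds, and we
put $\eps=2^{-14}r^{-2}=\Omega(\lambda^{-4})$.

\paragraph{Consequences of crowdedness.}

\begin{claim}\label{cl:thread}
If $D\ge256r^2$ is crowded, then there is a threading $\Tt$ of congestion at most $3$ whose pieces
start in pairwise distinct vertices of $X$, such that $\Int(\Tt)$ contains an $(N,D,\eps)$-graph.
\end{claim}
\begin{proof}
Let $F\subseteq I$ witness that $D$ is crowded. The rounds consist of $2r$ linkages, and no edge of
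$F$ lies within one linkage. So some two linkages span at least $DN/(128r^2)$ edges of $F$. Call two
of their $N$ paths \emph{rivals} if they have the same first vertex or the same last vertex. Each
path has at most two rivals, so at least $DN/(128r^2)-N\ge DN/(256r^2)$ of these edges join
non-rivals. Choose each path independently with probability $1/2$, and retain the chosen paths that
have no chosen rival. Two non-rivals are both retained with probability at least $2^{-6}$. Hence in
some outcome the retained paths span at least $\eps DN$ edges of $F$.

Let $A$ and $B$ be the sets of first and of last vertices of the retained paths. They have equal
size. Add a linkage from $B\setminus A$ to $A\setminus B$. Now every vertex of $A\cup B$ is the first
vertex of exactly one path and the last vertex of exactly one path. Removing the last vertex of each
path gives the threading. Its pieces come from three linkages, so its congestion is at most $3$.
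\end{proof}

\begin{claim}\label{cl:three}
If some $D\ge k\lambda^9$ is crowded, then $G$ has a bramble of size $k$ and congestion at most $3$.
\end{claim}
\begin{proof}
The threading of Claim~\ref{cl:thread} has at most $N$ pieces, and its intersection graph has a
subgraph of average degree at least $2\eps D=\Omega(k\lambda^5)$. Lemma~\ref{lem:densethread} gives a
separated family of closed walks, which has congestion at most $3$, and Lemma~\ref{lem:dense}
applies to it.
\end{proof}

\begin{claim}\label{cl:two}
If some $D\ge k^2\lambda^{10}$ is crowded, then $G$ has a bramble of size $k$ and congestion at most
$2$.
\end{claim}
\begin{proof}
Let $\Tt_i$ be the threading of round $i$. It has $N$ pieces and congestion at most $2$. For some
$i\le j$, at least $DN/(64r^2)$ edges of $I$ have one end in $\Tt_i$ and the other in $\Tt_j$. If
$i=j$, we apply Lemmas~\ref{lem:densethread} and~\ref{lem:dense} to $\Tt_i$. So let $i<j$.

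Apply Lemma~\ref{lem:untangle} to $\Tt_i$ and to $\Tt_j$. The resulting threadings $\Tt'_i,\Tt'_j$
have at most $3N$ pieces each and congestion at most $2$. At least $DN/(64r^2)$ pairs in
$\Tt'_i\times\Tt'_j$ intersect. The loops of $\Tt_i'$ are strongly connected and have congestion at
most $2$. By Lemma~\ref{lem:dense} we may therefore assume that every subgraph of their intersection
graph has average degree less than $\kappa$. So these loops can be colored with $\kappa$ colors in
such a way that loops of the same color are disjoint. The same holds for $\Tt'_j$.

Choose one color in each of the two threadings, uniformly and independently, and let $\Tt$ consist
of the loops of the chosen colors. In expectation, $\Tt$ has at most $6N/\kappa$ pieces and at least
$DN/(64r^2\kappa^2)$ intersecting pairs. Hence for some choice $\Int(\Tt)$ has average degree at
least $D/(192r^2\kappa)=\Omega(k\lambda^{11/2})$. Lemma~\ref{lem:densethread}, with $n=6N$, gives a
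family separated in $\Tt$.

This family has congestion at most $2$. Indeed, a vertex on three of its members would lie on three
distinct pieces, no two of them consecutive. Two of these pieces would both come from $\Tt'_i$ or
both from $\Tt'_j$. By the coloring they would lie on the same loop, contrary to
Lemma~\ref{lem:untangle}. Now Lemma~\ref{lem:dense} completes the proof.
\end{proof}

\paragraph{Congestion 3 and 2.}
For part~(ii) let $D=\lceil k\lambda^9\rceil$, and for part~(iii) let
$D=\lceil k^2\lambda^{10}\rceil$. If $D$ is crowded, we use Claim~\ref{cl:three} or
Claim~\ref{cl:two}, respectively. Otherwise Lemma~\ref{lem:knit} gives a knitted set of size at least
$N/(2^{14}rD)=\Omega(k^2\lambda)$. This exceeds $k^2$, so Lemma~\ref{lem:sparse} applies.

\paragraph{Congestion 6.}
It remains to prove part~(i), where $N\ge k^2\lambda^{43}$. Let $D_0=\lceil\lambda^{16}\rceil$ and
$D_1=\lceil k\lambda^9\rceil>D_0$. If $D_1$ is crowded, we are done by Claim~\ref{cl:three}. If $D_0$
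is not crowded, we are done by Lemmas~\ref{lem:knit} and~\ref{lem:sparse}. So we may fix an integer
$D$ with $D_0\le D<D_1$ such that $D$ is crowded and $D+1$ is not. Put
\[
M=\Big\lfloor\frac{N}{2^{16}rD}\Big\rfloor .
\]
Then $M\ge4D$ and $MD=\Omega(N\lambda^{-2})$. Lemma~\ref{lem:knit}, applied to $D+1\le2D$, gives a
knitted set $Y\subseteq X$ with $|Y|\ge2M$. Claim~\ref{cl:thread}, applied to $D$, gives a threading
$\Tt$.

Let $L$ be the least power of two with $27N/L\le M$. Then $27N/L>M/2$, and $L\le N$ since $M\ge54$.
As $\eps D=\Omega(\lambda^{12})$, we can apply Lemma~\ref{lem:coarse} to $\Tt$ with $n=N$. We show
that both outcomes give
\begin{quote}
$(\ast)$ a family of at most $M$ strands of congestion at most $3$, with distinct entries and distinct
exits, whose intersection graph has a subgraph of maximum degree at most $2D$ with
$\Omega(\lambda^{-31}MD)$ edges.
\end{quote}

\paragraph{Case (a): long blocks.}
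We have at most $M$ blocks, and a subgraph of their intersection graph with maximum degree at most
$D$ and $\Omega(\eps MD)$ edges. Regard each of these blocks as a strand whose exit is the first
vertex of the piece following the block. The pieces of $\Tt$ start in distinct vertices of $X$, so the
entries are distinct, and so are the exits. This gives $(\ast)$.

\paragraph{Case (b): closed walks.}
We have a separated family of closed walks whose intersection graph contains an
$(m,2D,\gamma)$-graph, where $m\ge54N/L>M$ and
$\gamma=\Omega(\eps^3/\lambda^3)=\Omega(\lambda^{-15})$. Since $D\ge\lambda^{16}$, we have
$2\gamma D\ge8$. Lemma~\ref{lem:merge} gives a minor with at most $M$ vertices, maximum degree at most
$2D$, and $\Omega(\gamma^2MD/\lambda)=\Omega(\lambda^{-31}MD)$ edges.

The union of the closed walks in a branch set is strongly connected. It contains the first vertex
$x\in X$ of a piece from one of their supports, and different branch sets give different vertices $x$.
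Traverse the whole union by a closed walk from $x$ to $x$, and drop the final occurrence of $x$. This
is a strand with entry and exit $x$. These strands have congestion at most $3$, and the strands of
adjacent branch sets intersect. This gives $(\ast)$.

\paragraph{Conclusion.}
The number of edges in $(\ast)$ is $\Omega(N\lambda^{-33})=\Omega(k^2\lambda^{10})$. Put $d=2D_1$. Then
$d\ge\max\{2D,5\kappa\}$ and $5\kappa d=\Oh(k^2\lambda^{19/2})$, so there are at least $5\kappa d$
edges. Since $M\le|Y|/2$, Lemma~\ref{lem:mixed} applies with $c=3$ and gives a bramble of size $k$ and
congestion at most $6$. This completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
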